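\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Nullb}{\mathrm{Null}^{b}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Semi-Continuity of the Morse Index for Ricci Shrinkers without Curvature Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
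We prove lower and upper semi-continuity estimates for the Morse index along arbitrary sequences of complete gradient Ricci shrinkers. They come from a spectral identity: along a subsequence, every min-max eigenvalue of a scale invariant problem converges to the corresponding eigenvalue of a disjoint union of blow-up limits. For sequences which bubble tree converge, this strengthens a theorem of Yudowitz. The lower estimate needs no further hypothesis. The upper estimate holds under small quadratic curvature growth, and in dimension four when the scalar curvature is at most a universal multiple of the potential near infinity. For compact limits we obtain both estimates for the Morse index of Perelman's $\nu$-entropy. An example in each dimension $n\geq5$ shows that, without an energy bound, counting only the Jacobi fields of finite energy makes the upper estimate false.
\end{abstract}

\tableofcontents

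\section{Introduction}\label{introduction}

This article concerns the Morse index of gradient Ricci shrinkers along degenerating sequences. By a \emph{shrinker} we mean a complete connected Riemannian manifold $(M,g)$ of dimension $n\geq4$ with a function $f$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\frac g2,\qquad R+|\nabla f|^2=f.
\end{equation}
The second equation fixes the additive constant in $f$. Shrinkers model singularities of the Ricci flow, and their linear stability is governed by the operator
\[
L_fu:=\Delta u-\nabla_{\nabla f}u+2\Rm\ast u
\]
on symmetric $2$-tensors, with the sign convention $\Rm\ast g=\Ric$. The index $\Ind(M)$ counts the negative directions of $-\int\langle L_fu,u\rangle e^{-f}dV$. The nullity $\Null(M)$ counts the \emph{Jacobi fields}, that is, solutions of $L_fu=0$, which have finite energy. See Definition \ref{index_def}.

Let $(M_i,g_i,f_i)$ be a sequence of shrinkers and let $p_i$ be a minimum point of $f_i$. Suppose that the entropies and, if $n\geq5$, the local energies are bounded:
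\begin{equation}\label{energy}
\mu(g_i)\geq\underline\mu,\qquad \int_{B(p_i,s)}|\Rm|^{\frac n2}\,dV\leq E(s)<\infty\quad\text{for all }s>0.
\end{equation}
Haslhofer--M\"uller \cite{HM1,HM2} proved that a subsequence converges to an orbifold shrinker $M_\infty$. Buzano--Yudowitz \cite{BY} showed that a finite tree of Ricci-flat ALE bubbles forms at each of its singular points. We list all these bubbles as $V^k$. The closest earlier result to ours, and to our knowledge the best available, is the following.

\begin{theorem}[Yudowitz \cite{Y}]\label{old}
Suppose that the sequence satisfies \eqref{energy} and bubble tree converges. Suppose also that the scalar curvatures are uniformly bounded, that $|\Rm|$ is uniformly bounded outside balls of a fixed radius about the $p_i$, and that the total number of bubbles is finite. Then
\begin{align}
\Ind(M_\infty)+\sum_k\Ind(V^k)&\leq\liminf_{i\to\infty}\Ind(M_i),\label{lower}\\
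\limsup_{i\to\infty}\,(\Ind+\Null)(M_i)&\leq(\Ind+\Null)(M_\infty)+\sum_k(\Ind+\Null)(V^k).\label{upper}
\end{align}
\end{theorem}

The compact sets in the statement in \cite{Y} are taken to be such balls in Section 4.2 there. The nullity of a bubble is the dimension of its $L^2$-kernel.

It is not known whether shrinkers have bounded scalar curvature, and for $n\geq5$ the energy bound excludes all but isolated orbifold singularities. We therefore look for a statement with none of these hypotheses. Every shrinker carries a regularity scale $r>0$, determined by its curvature, its injectivity radius and $f$. We write $\lambda_1\leq\lambda_2\leq\cdots$ for the min-max values of the scale invariant problem
\[
L_fu+\lambda r^{-2}u=0.
\]
Rescaling $M_i$ by $r(x_i)^{-2}$ about any points $x_i$ gives, along a subsequence, a smooth and possibly incomplete soliton, which we call a \emph{limit space}. The regular parts of $M_\infty$ and of the bubbles are examples, as are steady solitons forming far from $p_i$. Limit spaces are \emph{separated} if they describe asymptotically disjoint regions of $M_i$ (see Section \ref{limit_spaces}). We let $\Nullb(X)\geq\Null(X)$ be the dimension of the space of Jacobi fields on $X$ for which $r^{\frac n2-1}e^{-\frac f2}|u|$ is bounded. We call $X$ \emph{active} if $\Ind(X)+\Nullb(X)>0$.

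\begin{theorem}\label{main}
Let $(M_i,g_i,f_i)$ be any sequence of $n$-dimensional shrinkers. After passing to a subsequence, there is an at most countable separated family of limit spaces $X^k$, with disjoint union $X$, such that
\begin{equation}\label{identity}
\lim_{i\to\infty}\lambda_j(M_i)=\lambda_j(X)\qquad\text{for every }j\geq1,
\end{equation}
and
\begin{align}
\sum_k\Ind(X^k)&\leq\liminf_{i\to\infty}\Ind(M_i),\label{lower_gen}\\
\limsup_{i\to\infty}\,(\Ind+\Null)(M_i)&\leq\sum_k(\Ind+\Nullb)(X^k).\label{upper_gen}
\end{align}
Suppose $\lambda_j(X)>0$ for some $j$, which is the case whenever only finitely many $X^k$ are active. Then \eqref{upper_gen} holds with $\Null$ in place of $\Nullb$, and the resulting sum is finite.
\end{theorem}

If infinitely many $X^k$ are active, then \eqref{upper_gen} gives no information, although \eqref{identity} and \eqref{lower_gen} still do. One cannot repair this by always using $\Null$. For every $n\geq5$, Proposition \ref{example} gives a sequence with constant entropy and constant scalar curvature for which that version of \eqref{upper_gen} fails, whatever family is chosen.

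In the orbifold setting we can identify the limit spaces. We say that one lies \emph{at infinity} if $f_i(x_i)\to\infty$ along its base points. It is then a steady soliton, possibly Ricci-flat.

\begin{theorem}\label{orbifold}
There is a universal constant $\varepsilon_0>0$ with the following property. Suppose that the sequence satisfies \eqref{energy}, where only the entropy bound is needed if $n=4$, and that it bubble tree converges.
\begin{enumerate}
\item[(a)] The lower estimate \eqref{lower} holds.
\item[(b)] The number of bubbles is finite and the upper estimate \eqref{upper} holds if, for some $\Lambda<\infty$, one of the following is true on the sets $\{f_i\geq\Lambda\}$:
\begin{itemize}
\item $2\langle\Rm\ast u,u\rangle\leq\theta f_i|u|^2$ for all $u$, with a fixed $\theta<\frac14$;
\item $n=4$ and $R\leq\varepsilon_0f_i$.
\end{itemize}
\item[(c)] With no assumption at infinity, a subsequence has a separated family of limit spaces $Y^\ell$ at infinity such that \eqref{lower} holds with $\sum_\ell\Ind(Y^\ell)$ added to its left side, and \eqref{upper} holds with $\sum_\ell(\Ind+\Nullb)(Y^\ell)$ added to its right side.
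\end{enumerate}
\end{theorem}

Since $f_i$ grows like $\frac14d(p_i,\cdot)^2$, part (b) allows quadratic curvature growth and contains Theorem \ref{old}. For $n=4$, parts (a) and (c) assume only the entropy bound. We do not know whether the additional sums in (c) can be non-zero. By (b), they could be dropped in dimension four if one had a uniform estimate $R=o(f)$. Such an estimate, and even a uniform bound for $R$, is known for K\"ahler shrinkers \cite{EZ,LZ}.

The operator $L_f$ also counts directions which come from diffeomorphisms, and it is remarked in \cite{Y} that one would prefer to work with the second variation of the entropy. On a closed shrinker or orbifold shrinker, let $\Ind_\nu$ and $\Null_\nu$ be the numbers of negative and zero eigenvalues of $-L_f$ on
\[
\Big\{u:\ \dv_fu=0,\ \int\langle u,\Ric\rangle e^{-f}dV=0\Big\},\qquad \dv_fu:=e^f\dv(e^{-f}u).
\]
By Cao--Zhu \cite{CZ}, these are the Morse index and nullity of $-\nu$ modulo diffeomorphisms and scaling.

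\begin{theorem}\label{nu}
Suppose that the sequence satisfies \eqref{energy} and bubble tree converges to a compact orbifold $M_\infty$. Then \eqref{lower} and \eqref{upper} hold with $\Ind_\nu$ and $\Null_\nu$ in place of $\Ind$ and $\Null$ on $M_i$ and $M_\infty$.
\end{theorem}

The use of a weighted eigenvalue problem to prove upper semi-continuity is due to Da Lio--Gianocca--Rivi\`ere \cite{DGR}. It was developed further by Workman \cite{W} and applied to shrinkers in \cite{Y}. Those proofs build the weight from a finite bubble tree and then analyze the necks. We instead use the regularity scale as the weight. The conformal metric $r^{-2}g$ has bounded geometry, so the body, the bubbles, the necks and the region near infinity can all be treated in the same way. We then borrow the idea of limit operators from spectral theory, where the behavior of an operator far from a compact set is read off from limits of its translates; see Last--Simon \cite{LS} and Lindner--Seidel \cite{LiS}. The metric $r^{-2}g$ may have exponential volume growth, so localizing test tensors requires some care. We do this with the IMS formula \cite{Si} and a volume estimate of Li--Wang \cite{LW}. For eigenvalue estimates on a single shrinker which also use conjugation by $e^{-f/2}$ and the IMS formula, see He \cite{He}.

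Section \ref{preliminaries} collects facts about shrinkers and constructs the limit spaces. Section \ref{operators} defines the index and the nullities and compares them with the usual ones. We prove the spectral identity and the upper estimates in Section \ref{upper_section}. Section \ref{lower_section} contains the lower estimates, the proof of Theorem \ref{nu} and the example.

\section{Preliminaries}\label{preliminaries}

Unless stated otherwise, $C$ and $C_k$ denote constants depending only on $n$ and $k$.

\subsection{Identities and Estimates for Shrinkers}

A shrinker has $R\geq0$ \cite{Ch}. With $\Delta_f=\Delta-\nabla_{\nabla f}$, it satisfies
\begin{equation}\label{identities}
\Delta f=\frac n2-R,\qquad\Delta_fR=R-2|\Ric|^2,\qquad\tfrac14(d-5n)_+^2\leq f\leq\tfrac14(d+\sqrt{2n})^2,
\end{equation}
where $d$ is the distance from a minimum point of $f$ \cite{HM1}. Its entropy is given by $e^\mu=(4\pi)^{-n/2}\int e^{-f}dV$. Set $\varrho:=(1+f)^{-1/2}$. Then $|\nabla\sqrt f|\leq\frac12$ and $|\nabla\varrho|\leq\frac12\varrho^2$.

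Li--Wang \cite[Theorem 1.2]{LW} proved, with no curvature assumption, that
\begin{equation}\label{volume}
\mathrm{Vol}\,B(x,s)\leq Cs^n\qquad\text{for all }x\in M,\ s>0.
\end{equation}
They also proved that $\mathrm{Vol}\,B(x,s)\geq C^{-1}e^\mu s^n$ if $R\leq s^{-2}$ on $B(x,s)$. Since $R\leq f$, this gives
\begin{equation}\label{noncollapse}
\mathrm{Vol}\,B(x,s)\geq C^{-1}e^{\mu}s^n\qquad\text{for }s\leq\tfrac12\varrho(x).
\end{equation}
If $s\leq1$, and $|\Rm|\leq s^{-2}$ and $|\nabla f|\leq s^{-1}$ on $B(x,s)$, then
\begin{equation}\label{shi}
s^{k+2}|\nabla^k\Rm|+s^{k+1}|\nabla^{k+1}f|\leq C_k\qquad\text{on }B(x,s/2).
\end{equation}
This follows from \eqref{soliton} and Shi's local estimates for the induced Ricci flow, because the flow of $\nabla f$ moves points by at most $s/10$ in time $s^2/10$.

Munteanu--Wang \cite{MW} showed that a four-dimensional shrinker with bounded scalar curvature has bounded curvature. We need a local statement of this kind at the scale $f^{-1/2}$.

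\begin{lemma}\label{four}
There is a universal $\varepsilon_0>0$ such that the following holds on every four-dimensional shrinker. If $f(x)\geq\varepsilon_0^{-1}$ and $R\leq\varepsilon_0f$ on $B(x,f(x)^{-1/2})$, then $|\Rm|(x)\leq\frac1{10}f(x)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(M_j,g_j,f_j,x_j)$ with constants $\varepsilon_j\to0$. Put $\sigma_j=f_j(x_j)^{-1/2}$, so that $\sigma_j\to0$. On $B(x_j,\sigma_j)$ we have $\sigma_j^2f_j\to1$ and $\sigma_j^2R\to0$ uniformly. Let $y_j$ maximize $(\sigma_j-d(x_j,\cdot))^2|\Rm|$ on this ball, and put $s_j=|\Rm|(y_j)^{-1/2}$. The maximum is at least $\frac1{10}$, so $s_j\leq4(\sigma_j-d(x_j,y_j))\leq4\sigma_j$. It follows that $|\Rm|\leq4s_j^{-2}$ on $B(y_j,s_j/8)\subset B(x_j,\sigma_j)$.

Pull $s_j^{-2}g_j$ back by the exponential map at $y_j$. By \eqref{shi}, a subsequence converges smoothly on a small fixed ball to a metric with $|\Rm|=1$ at the center. The limit has $R=0$, so it is Ricci-flat by the rescaled equation for $\Delta_fR$. With respect to $s_j^{-2}g_j$, the functions $\psi_j=\sigma_js_j^{-1}(f_j-f_j(y_j))$ satisfy
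\[
|\nabla\psi_j|^2=\sigma_j^2(f_j-R_{g_j})\to1,\qquad\Delta\psi_j=s_j\sigma_j(2-R_{g_j})\to0
\]
uniformly. They therefore subconverge locally in $C^1$ to a harmonic function $\psi$ with $|\nabla\psi|=1$. By Bochner's formula $\nabla\psi$ is parallel. The limit is locally the product of a line and a Ricci-flat three-manifold, so it is flat. This is a contradiction.
\end{proof}

\subsection{The Regularity Scale and Limit Spaces}\label{limit_spaces}

On a shrinker define
\[
r_0(x):=\sup\big\{s>0:\ \min\{\varrho,|\Rm|^{-1/2},\mathrm{inj}\}\geq s\text{ on }B(x,s)\big\}.
\]
This function is positive and $1$-Lipschitz, and \eqref{shi} applies with $s=r_0(x)$. Using a Whitney partition of unity, we fix on each shrinker a smooth function $r$ with
\[
C^{-1}r_0\leq r\leq r_0,\qquad|\nabla r|\leq1,\qquad|\nabla^kr|\leq C_kr^{1-k}.
\]
The metric $\widehat g:=r^{-2}g$ is complete. Its curvature and all derivatives of its curvature are bounded, and its injectivity radius is bounded below, by dimensional constants. The derivatives of $f$ and $\log r$ of positive order are bounded in the same sense. We write $\widehat d$ and $\widehat B$ for its distance and balls. Since $|\nabla r|\leq1$,
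\begin{equation}\label{harnack}
\widehat d(x,y)\leq D\quad\Longrightarrow\quad e^{-D}\leq\frac{r(y)}{r(x)}\leq e^D\quad\text{and}\quad d(x,y)\leq e^Dr(x).
\end{equation}

Let $x_i\in M_i$ and $s_i=r_i(x_i)$. By Hamilton's compactness theorem \cite{Ha}, a subsequence of $(M_i,\widehat g_i,x_i)$ converges smoothly to a complete connected pointed manifold $(X,\widehat g,x)$. We may assume that $r_i/s_i$, $f_i-f_i(x_i)$ and $s_i^2$ converge to $r$, $f$ and $\kappa\in[0,1]$. Then $s_i^{-2}g_i$ converges to $g:=r^2\widehat g$, and
\[
\Ric+\nabla^2f=\frac\kappa2g,\qquad F:=R+|\nabla f|^2=\lim_{i\to\infty}s_i^2f_i.
\]
If $\kappa=0$, then $F$ is a non-negative constant. On a shrinker itself we put $\kappa=1$ and $F=f$.

\begin{definition}
The tuple $(X,g,f,r)$ is the \emph{limit space} with base points $x_i$. Two limit spaces with base points $x_i$ and $y_i$ are \emph{separated} if $\widehat d_i(x_i,y_i)\to\infty$, and \emph{equivalent} if this distance stays bounded. A family is separated if its members are pairwise separated.
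\end{definition}

Equivalent limit spaces agree up to scaling and adding a constant to $f$. Limit spaces inherit the uniform bounds above. Hence any sequence of pointed limit spaces, normalized so that $r=1$ and $f=0$ at the base point, has a smoothly convergent subsequence.

\subsection{Bubble Tree Convergence}

We say that a sequence satisfying \eqref{energy} \emph{bubble tree converges} if the following statements hold. By \cite[Theorems 1.2 and 2.6]{BY}, every such sequence of oriented shrinkers has a subsequence with these properties.
\begin{enumerate}
\item The sequence $(M_i,g_i,f_i,p_i)$ converges to an orbifold shrinker $M_\infty$ with locally finite singular set $\cQ$.
\item To each $q\in\cQ$ belong finitely many sequences $(q_i^k,s_i^k)$ with $q_i^k\to q$ and $s_i^k\to0$. The rescalings $(M_i,(s_i^k)^{-2}g_i,q_i^k)$ converge to non-flat Ricci-flat ALE orbifolds $V^k$ with finitely many singular points. For $k\neq\ell$,
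\begin{equation}\label{diverge}
\frac{s_i^k}{s_i^\ell}+\frac{s_i^\ell}{s_i^k}+\frac{d(q_i^k,q_i^\ell)}{s_i^k+s_i^\ell}\to\infty.
\end{equation}
\item Suppose that $x_i\to q\in\cQ$, that $s_i\to0$, and that $(x_i,s_i)$ satisfies \eqref{diverge} relative to every $(q_i^k,s_i^k)$. Then $(M_i,s_i^{-2}g_i,x_i)$ subconverges to a flat ALE orbifold.
\end{enumerate}
In each case the convergence is in the pointed Gromov--Hausdorff sense, and is smooth precisely away from the singular points.

\begin{lemma}\label{tree}
Suppose that the sequence bubble tree converges. The regular parts of $M_\infty$ and of the $V^k$ form a separated family of limit spaces. After passing to a subsequence, any limit space for which $f_i(x_i)$ is bounded is equivalent to one of these or is the regular part of a flat ALE orbifold. On all these spaces, $r$ is comparable near a singular point to the distance from that point, and $r$ grows at least linearly along an ALE end.
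\end{lemma}

\begin{proof}
Consider one of the convergent sequences in (1) or (2), or the one in (3) with $s_i=r_i(x_i)$. The rescaled functions $r_i$ are $1$-Lipschitz and locally bounded; in (2) this uses that $V^k$ is not flat. They subconverge to a function $r$ which is positive where the convergence is smooth and vanishes at the singular points. The regular part is connected, so it is the limit space based at any sequence converging to one of its points.

The lower bounds for $r$ follow from the definition of $r_0$. Indeed, near an orbifold point and along an ALE end, $|\Rm|^{-1/2}$ and the injectivity radius are at least a multiple of the radial distance, and in a blow-up the rescaled $\varrho_i$ tend to infinity. The upper bound near a singular point is the Lipschitz bound. The family is separated by \eqref{harnack} and \eqref{diverge}.

Now let $f_i(x_i)$ be bounded, so that $x_i$ subconverges in $M_\infty$. If $r_i(x_i)$ stays away from zero, the limit point is regular and we obtain $M_\infty$. Otherwise, along a subsequence, $r_i(x_i)\to0$ and $x_i\to q\in\cQ$. If $(x_i,r_i(x_i))$ violates \eqref{diverge} for some $k$, then $x_i$ subconverges to a point of $V^k$ at which $r>0$, and we obtain $V^k$. In the remaining case (3) applies.
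\end{proof}

We use the same symbol for these orbifolds and their regular parts. Different choices of the limit function $r$ are comparable, and this will not affect the index or the nullities.

\section{Properties of the Stability Operators}\label{operators}

\subsection{The Weighted Eigenvalue Problem}

Let $S$ be a shrinker or a limit space. For compactly supported $u$, put $v=e^{-f/2}u$. Integration by parts gives
\begin{equation}\label{form}
\int\big(|\nabla u|^2-2\langle\Rm\ast u,u\rangle\big)e^{-f}dV=\int\big(|\nabla v|^2+\langle Wv,v\rangle\big)dV=:\cB[v],
\end{equation}
where
\[
W=\tfrac14|\nabla f|^2-\tfrac12\Delta f-2\Rm\ast{}=\tfrac14(F+R-n\kappa)-2\Rm\ast{},\qquad|W|\leq Cr^{-2}.
\]
From now on we work with $v$. Let $\|v\|_p$ be the $L^p(dV_{\widehat g})$-norm of $r^{\frac n2-1}|v|_g$. In particular,
\[
\|v\|_2^2=\int r^{-2}|v|^2dV,\qquad\|v\|_\infty=\sup r^{\frac n2-1}|v|.
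\]
These norms and $\cB$ are unchanged by the rescaling $(g,r,v)\mapsto(a^2g,ar,a^{3-n/2}v)$.

Let $H(S)$ be the completion of the smooth compactly supported tensors in the norm $(\int|\nabla v|^2dV+\|v\|_2^2)^{1/2}$. For a dimensional constant $C_0$, the square of this norm is comparable to $\cB[v]+C_0\|v\|_2^2$. Thus $\cB$ is a closed form with domain $H(S)$. It defines a self-adjoint operator
\[
P=r^2(-\Delta+W)
\]
with respect to $\|\cdot\|_2$, and $P\geq-C_0$. Jacobi fields correspond to solutions of $Pv=0$.

\begin{definition}\label{index_def}
Set
\[
\lambda_j(S):=\inf_E\,\max_{0\neq v\in E}\frac{\cB[v]}{\|v\|_2^2},
\]
where $E$ ranges over the $j$-dimensional spaces of smooth compactly supported symmetric $2$-tensors on $S$. The same formula defines $\lambda_j$ for disjoint unions and for open subsets. We put
\begin{align*}
\Ind(S)&:=\#\{j:\lambda_j(S)<0\},\\
\Null(S)&:=\dim\{v:Pv=0,\ \|v\|_2<\infty\},\\
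\Nullb(S)&:=\dim\{v:Pv=0,\ \|v\|_\infty<\infty\}.
\end{align*}
\end{definition}

The index is the supremum of the dimensions of the spaces of compactly supported tensors on which $\cB$ is negative definite, so it does not involve $r$. Since $\widehat g$ is complete, a cut-off argument shows that solutions with $\|v\|_2<\infty$ lie in $H(S)$. Hence $\Null(S)=\dim\ker P$. By the min-max principle,
\begin{equation}\label{count}
(\Ind+\Null)(S)\leq\#\{j:\lambda_j(S)\leq0\},\quad\text{with equality if some }\lambda_j(S)>0.
\end{equation}

We record three standard tools. First, for $|t|\leq1$, interior elliptic estimates at the scale $r(x)$ give
\begin{equation}\label{elliptic}
\|v\|_{C^{1,1/2}(\widehat B(x,1))}\leq C\big(\|v\|_{2,\widehat B(x,2)}+\|(P+t)v\|_{\infty,\widehat B(x,2)}\big),
\end{equation}
where the left side is computed after rescaling so that $r(x)=1$. In particular $\Null\leq\Nullb$.

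Second, if finitely many Lipschitz functions satisfy $\sum\chi_\alpha^2=1$ near the support of $v$, then the IMS formula holds:
\begin{equation}\label{ims}
\sum_\alpha\cB[\chi_\alpha v]=\cB[v]+\int\sum_\alpha|\nabla\chi_\alpha|^2|v|^2dV.
\end{equation}

Third, let $\Omega$ be a relatively compact subset of a limit space. For large $i$, the embeddings which realize the convergence let us \emph{transplant} Lipschitz tensors supported in $\Omega$ to $M_i$, and back, rescaling them as above. Uniformly in such $v$,
\begin{equation}\label{transplant}
\|v\|_{2,M_i}=(1+o(1))\|v\|_2,\qquad\big|\cB_{M_i}[v]-\cB[v]\big|\leq o(1)\big(\cB[v]+C_0\|v\|_2^2\big).
\end{equation}

\begin{lemma}\label{easy}
If $X$ is the disjoint union of a separated family of limit spaces, then $\limsup_i\lambda_j(M_i)\leq\lambda_j(X)$ for every $j$.
\end{lemma}

\begin{proof}
A finite-dimensional test space on $X$ is supported in a compact subset of finitely many components. For large $i$ the images of these components of the support are disjoint in $M_i$. Now apply \eqref{transplant}.
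\end{proof}

\subsection{The Operators on Orbifold Shrinkers and on Bubbles}

The next lemma shows that Definition \ref{index_def} agrees with the definitions used in Theorem \ref{old}.

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] Let $V$ be one of the ALE orbifolds in Lemma \ref{tree}. Then $\Ind(V)$ is the limit of the Dirichlet indices of large balls, and $\Null(V)=\Nullb(V)$ is the dimension of the $L^2$-kernel of $L=\Delta+2\Rm\ast{}$. If $V$ is flat, it is inactive.
\item[(b)] Let $S$ be a shrinker or the orbifold $M_\infty$, and suppose that $|\Rm|/f$ is bounded outside a compact set. Then $e^{f/2}H(S)$ is the space $W^{1,2}_f$ of tensors with $\int(|\nabla u|^2+|u|^2)e^{-f}dV<\infty$. Hence $\Ind(S)$ and $\Null(S)$ are the index and nullity of $L_f$ on $W^{1,2}_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points have zero capacity and the curvature is bounded near an orbifold point. So the index is unchanged if test tensors are required to vanish near the singular set.

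(a) Here $F=0$ and $P=-r^2L$. Suppose that $Lv=0$ and $\|v\|_\infty<\infty$. At distance $d$ from a singular point, $|v|=O(d^{1-n/2})=o(d^{2-n})$. The singularity is therefore removable in the local cover. Along the end, $|v|=O(|x|^{1-n/2})$.

A decaying solution lies in $L^2$; we recall the argument from \cite[Theorem 2.7]{DK}. Both $\operatorname{tr}v$ and $\dv v$ are harmonic and decay, so they vanish by the maximum principle. The usual expansion along an ALE end gives $v=A|x|^{2-n}+O(|x|^{1-n+\epsilon})$ with a constant matrix $A$. The equation $\dv v=0$ forces $A=0$, and so $v\in L^2$.

Conversely, an element of the $L^2$-kernel has $\|v\|_2<\infty$, since $r^{-2}$ is integrable near the singular points and bounded away from them. If $V$ is flat, then $\cB\geq0$, and a decaying solution vanishes because $|v|^2$ is subharmonic.

(b) By \eqref{noncollapse} and the injectivity radius estimate of Cheeger--Gromov--Taylor \cite{CGT}, $r$ is comparable to $\varrho$ outside a compact set. For compactly supported $u$,
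\[
\int|\nabla u|^2e^{-f}dV=\int\big(|\nabla v|^2+\tfrac14(f+R-n)|v|^2\big)dV,\qquad0\leq R\leq f.
\]
Together with Hardy's inequality near the singular points, this shows that the two norms are equivalent. Tensors with compact support in the regular part are dense in both spaces.
\end{proof}

\section{Upper Semi-Continuity}\label{upper_section}

\subsection{Localization of Test Tensors}

We first show that a test tensor can be confined to a bounded region of $(M,\widehat g)$ at little cost.

\begin{lemma}\label{localize}
For each $\eta>0$ there is $D=D(n,\eta)$ with the following property. Let $v\neq0$ be a compactly supported Lipschitz tensor on a shrinker. Then there is a Lipschitz tensor $v'\neq0$, whose support lies in that of $v$ and has $\widehat d$-diameter at most $D$, such that
\[
\frac{\cB[v']}{\|v'\|_2^2}\leq\frac{\cB[v]}{\|v\|_2^2}+\eta.
\]
\end{lemma}

\begin{proof}
Suppose that $\sum\chi_\alpha^2=1$ near the support of a tensor, and that $\sum|\nabla\chi_\alpha|^2\leq\frac\eta2r^{-2}$ on this support. By \eqref{ims}, multiplication by one of the $\chi_\alpha$ gives a non-zero tensor whose Rayleigh quotient is larger by at most $\frac\eta2$. We use this twice.

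\emph{Step 1: localizing the scale.} Let $\vartheta(t)=\cos\frac{\pi t}2$ for $|t|\leq1$, and $\vartheta(t)=0$ otherwise. The functions $\chi_j=\vartheta(\ell^{-1}\log r-j)$, $j\in\mathbb Z$, satisfy $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\leq\frac{\pi^2}{4}\ell^{-2}r^{-2}$. Taking $\ell=\ell(\eta)$ large, we obtain a tensor $v_1$ whose support $\Sigma$ lies in $\{s\leq r\leq e^{2\ell}s\}$ for some $s>0$.

\emph{Step 2: localizing the position.} Let $\{y_\alpha\}$ be a maximal subset of $\Sigma$ with mutual $g$-distances at least $s$. The balls $B(y_\alpha,s/2)$ are disjoint. Each has volume at least $C^{-1}s^n$, because $r_0(y_\alpha)\geq s$. By \eqref{volume}, for $a\geq2$ any ball of radius $a^2s$ contains at most $Ca^{2n}$ of the $y_\alpha$. Set
\[
\phi_\alpha=\Big(e^{-d(\cdot,y_\alpha)/(as)}-e^{-a}\Big)_+,\qquad Z=\sum_\alpha\phi_\alpha^2,\qquad\chi_\alpha=Z^{-1/2}\phi_\alpha.
\]
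On $\Sigma$ we have $Z\geq(e^{-1/2}-e^{-2})^2\geq\frac15$. The function $\phi_\alpha$ vanishes outside $B(y_\alpha,a^2s)$, and $|\nabla\phi_\alpha|\leq(as)^{-1}(\phi_\alpha+e^{-a})$. Hence, on $\Sigma$,
\[
\sum_\alpha|\nabla\chi_\alpha|^2\leq\frac1Z\sum_\alpha|\nabla\phi_\alpha|^2\leq\frac{2}{a^2s^2}\big(1+5Ca^{2n}e^{-2a}\big)\leq\frac{Ce^{4\ell}}{a^2}\,r^{-2}.
\]
Taking $a=a(n,\eta)$ large, we obtain a tensor $v_2$ supported in the intersection of $\Sigma$ with a closed $g$-ball of radius $a^2s$.

\emph{Step 3: passing to a component.} By the same packing argument, the support of $v_2$ is covered by at most $Ca^{2n}$ open $g$-balls of radius $s/4$ centered in $\Sigma$. On these balls $r\geq\frac34s$, so each has $\widehat d$-diameter at most $1$. Each component of their union therefore has $\widehat d$-diameter at most $D:=Ca^{2n}$. Both $\cB$ and $\|\cdot\|_2^2$ are additive over the restrictions of $v_2$ to the components. Let $v'$ be a non-zero restriction with the smallest Rayleigh quotient.
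\end{proof}

\subsection{A Spectral Gap for Inactive Limit Spaces}

The next lemma replaces the analysis of the neck regions. It turns the absence of bounded Jacobi fields into a uniform $L^2$-estimate.

\begin{lemma}\label{gap}
Let $\mathcal Y$ be a class of inactive pointed limit spaces which is closed under changing the base point and under smooth pointed limits. Then there is $c>0$ such that $\lambda_1(Y)\geq c$ for all $Y\in\mathcal Y$.
\end{lemma}

\begin{proof}
We claim that there are $c,t_0\in(0,1]$ such that
\begin{equation}\label{sup}
c\|w\|_\infty\leq\|(P+t)w\|_\infty
\end{equation}
for all $Y\in\mathcal Y$, all $t\in(0,t_0]$ and all smooth $w$ on $Y$ with $\|w\|_\infty<\infty$. If not, there are $Y_j$, $t_j\to0$ and $w_j$ with $\|w_j\|_\infty=1$ and $\|(P+t_j)w_j\|_\infty\to0$. Move the base point of $Y_j$ to a point where $r^{\frac n2-1}|w_j|\geq\frac12$, and rescale. A subsequence of the $Y_j$ converges to some $Y\in\mathcal Y$. By \eqref{elliptic}, the $w_j$ subconverge locally in $C^1$ to a non-zero solution of $Pw=0$ with $\|w\|_\infty\leq1$. This contradicts $\Nullb(Y)=0$.

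Now fix $Y\in\mathcal Y$ and $t\in(0,t_0]$. Since $\Ind(Y)=0$, we have $P\geq0$. So $G=(P+t)^{-1}$ is a bounded positive operator with respect to $\|\cdot\|_2$. If $\varphi$ is smooth and both $\|\varphi\|_2$ and $\|\varphi\|_\infty$ are finite, then the same is true of $G\varphi$, by \eqref{elliptic}. Thus \eqref{sup} gives $\|G\varphi\|_\infty\leq c^{-1}\|\varphi\|_\infty$. For smooth compactly supported $\varphi$, iteration yields
\[
\langle G^m\varphi,\varphi\rangle_2\leq\|G^m\varphi\|_\infty\|\varphi\|_1\leq c^{-m}\|\varphi\|_\infty\|\varphi\|_1\qquad\text{for all }m\geq1.
\]
The left side is the $m$-th moment of the spectral measure of $G$ at $\varphi$. This measure is therefore supported in $[0,c^{-1}]$. Such $\varphi$ are dense, so $\|G\|\leq c^{-1}$, which means that $\lambda_1(Y)+t\geq c$. Let $t\to0$.
\end{proof}

\subsection{Convergence of the Eigenvalues}

Let $X^1,\dots,X^m$ be a finite separated family with base points $x_i^k$, where $m=0$ is allowed. Put $d_i=\min_k\widehat d_i(\cdot,x_i^k)$. We call a limit space \emph{exterior} to the family if it arises along some subsequence at base points $y_i$ with $d_i(y_i)\to\infty$.

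\begin{proposition}\label{key}
Let $c\in\R$, and suppose that every exterior limit space has $\lambda_1\geq c$. Then for each $\eta>0$ there is a relatively compact open set $\Omega\subset\bigsqcup_{k\leq m}X^k$ such that
\[
\liminf_{i\to\infty}\lambda_j(M_i)\geq\min\{\lambda_j(\Omega),c\}-\eta\qquad\text{for all }j.
\]
Here $\lambda_j(\emptyset)=\infty$.
\end{proposition}

\begin{proof}
We first claim that, if $D$ and $i$ are large, then
\begin{equation}\label{exterior}
\cB[v]\geq\big(c-\tfrac\eta2\big)\|v\|_2^2\quad\text{for all Lipschitz }v\text{ with compact support in }\{d_i\geq D\}.
\end{equation}
Otherwise, along a subsequence, there are tensors violating this inequality whose supports lie in $\{d_i\geq D_i\}$, where $D_i\to\infty$. By Lemma \ref{localize}, we may replace them by tensors with Rayleigh quotient less than $c-\frac\eta4$ and supports of uniformly bounded $\widehat d$-diameter. Take a limit space $Y$ based at points of these supports. It is exterior, and \eqref{transplant} gives $\lambda_1(Y)\leq c-\frac\eta4$. This is a contradiction.

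Increase $D$ so that $(\frac\pi{2D})^2\leq\frac\eta2$, and let $\Omega$ be the union of the $\widehat g$-balls of radius $3D$ about the base points of the $X^k$. For large $i$ the balls $\widehat B(x_i^k,3D)$ are disjoint. Let $\tau(t)=\frac\pi2\min\{(t/D-1)_+,1\}$, and define
\[
\xi_0=\sin\tau(d_i),\qquad\xi_k=\cos\tau\big(\widehat d_i(\cdot,x_i^k)\big)\quad(1\leq k\leq m).
\]
Then $\sum_{k=0}^m\xi_k^2=1$ and $\sum_{k=0}^m|\nabla\xi_k|^2\leq\frac\eta2r^{-2}$.

Let $E$ be any $j$-dimensional test space on $M_i$. It contains some $v\neq0$ for which the transplant of $(\xi_1v,\dots,\xi_mv)$ to $\Omega$ is orthogonal to the first $j-1$ Dirichlet eigentensors of $P$ on $\Omega$. By \eqref{ims}, \eqref{exterior} and \eqref{transplant},
\begin{align*}
\cB[v]&\geq\big(c-\tfrac\eta2\big)\|\xi_0v\|_2^2+\big(\lambda_j(\Omega)-o(1)\big)\sum_{k=1}^m\|\xi_kv\|_2^2-\tfrac\eta2\|v\|_2^2\\
&\geq\big(\min\{\lambda_j(\Omega),c\}-\eta-o(1)\big)\|v\|_2^2.
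\end{align*}
The term $o(1)$ does not depend on $E$, so the result follows.
\end{proof}

\begin{corollary}\label{finite}
Suppose that every limit space exterior to $X^1,\dots,X^m$ is inactive. Then they all have $\lambda_1\geq c$ for some fixed $c>0$, and
\[
N:=\sum_{k=1}^m(\Ind+\Null)(X^k)<\infty,\qquad\liminf_{i\to\infty}\lambda_{N+1}(M_i)>0.
\]
In particular, $(\Ind+\Null)(M_i)\leq N$ for all large $i$.
\end{corollary}

\begin{proof}
The class of exterior limit spaces is closed under changing the base point. By a diagonal argument it is also closed under pointed limits. So Lemma \ref{gap} provides $c$.

Let $X'=\bigsqcup_{k\leq m}X^k$, and apply Proposition \ref{key} with $\eta=c/2$. By Rellich's theorem $\lambda_j(\Omega)\to\infty$ as $j\to\infty$. Together with Lemma \ref{easy}, this gives $\lambda_j(X')\geq c/2$ for large $j$. By \eqref{count}, $N$ is finite and $\lambda_{N+1}(X')>0$. Since $\lambda_j(\Omega)\geq\lambda_j(X')$ for every $\Omega$, letting $\eta\to0$ in Proposition \ref{key} gives
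\[
\liminf_{i\to\infty}\lambda_{N+1}(M_i)\geq\min\{\lambda_{N+1}(X'),c\}>0.
\]
The last assertion follows from \eqref{count}.
\end{proof}

\subsection{Proof of the Upper Semi-Continuity Estimates}

\begin{proof}[Proof of \eqref{identity}, \eqref{upper_gen} and the last part of Theorem \ref{main}]
Consider the following countably many properties of a limit space: being active, and having $\lambda_1<c$ for a given $c\in\mathbb Q$. List them so that each occurs infinitely often, and go through the list. At each step, suppose that some limit space with the current property is exterior to the finitely many spaces already chosen. Then add it to the family and pass to the corresponding subsequence. If there is no such space, do nothing.

A diagonal subsequence now has a separated family $\{X^k\}$ such that, for each property, at least one of the following holds:
\begin{enumerate}
\item[(i)] infinitely many $X^k$ have the property;
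\item[(ii)] there is a finite subfamily such that no limit space exterior to it has the property.
\end{enumerate}

Fix $j$ and a rational number $c<\lambda_j(X)$. Fewer than $j$ members have $\lambda_1<c$, since otherwise $\lambda_j(X)<c$. So (ii) holds for this property, and Proposition \ref{key} applies. As $\lambda_j(\Omega)\geq\lambda_j(X)>c$, it gives $\liminf_i\lambda_j(M_i)\geq c$. Together with Lemma \ref{easy}, this proves \eqref{identity}.

Suppose that $\lambda_j(X)>0$ for some $j$. By \eqref{count}, $N=\sum_k(\Ind+\Null)(X^k)$ is finite and $\lambda_{N+1}(X)>0$. Then \eqref{identity} and \eqref{count} give $(\Ind+\Null)(M_i)\leq N$ for large $i$.

If only finitely many $X^k$ are active, then (ii) holds for the property of being active. By Corollary \ref{finite} and \eqref{identity}, some $\lambda_j(X)$ is positive. The previous paragraph then gives \eqref{upper_gen}, since $\Null\leq\Nullb$. If infinitely many $X^k$ are active, the right side of \eqref{upper_gen} is infinite.
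\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}(b) and of the upper estimate in (c)]
Let $\varepsilon_0$ be as in Lemma \ref{four}. On $B(x,f(x)^{-1/2})$ we have $f\geq f(x)-1$. So, by that lemma, the second condition in (b) implies the first, with $\theta=\frac15$ and a larger $\Lambda$.

Assume the first condition. The trace of $2\Rm\ast{}$ on symmetric $2$-tensors is $-R\geq-f_i$. The upper bound on its eigenvalues therefore gives a two-sided bound, and so $|\Rm|\leq Cf_i$ on $\{f_i\geq\Lambda\}$. By \eqref{noncollapse} and \cite{CGT}, after increasing $\Lambda$ we have $r_i\geq c_1\varrho_i$ on this set, with $c_1=c_1(n,\underline\mu)>0$. Hence $\cQ$ lies in a compact set, and there are only finitely many bubbles.

A limit space $Y$ at infinity now has $\kappa=0$ and $F$ a positive constant, and $r$ is comparable to $F^{-1/2}$. Thus $(Y,g)$ is complete with bounded curvature, and $W\geq(\frac14-\theta)F>0$. It follows that $\Ind(Y)=0$. If $Pv=0$ and $\|v\|_\infty<\infty$, then $|v|^2$ is bounded and
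\[
\Delta|v|^2\geq2\big(\tfrac14-\theta\big)F|v|^2.
\]
So $v=0$ by the Omori--Yau maximum principle, and $Y$ is inactive. By Lemmas \ref{tree} and \ref{compare}(a), every other limit space exterior to $\{M_\infty\}\cup\{V^k\}$ is flat and inactive. Corollary \ref{finite} gives \eqref{upper}. By Lemma \ref{compare}, its terms have their usual meaning.

For (c), choose active limit spaces $Y^\ell$ at infinity one after another, each exterior to the previous ones, for as long as this is possible. Pass to a diagonal subsequence. There is nothing to prove if the right side of the asserted inequality is infinite. Otherwise the process stops, and by Lemma \ref{compare}(a) only finitely many bubbles are active. Consider the finite family formed by $M_\infty$, the active bubbles and the $Y^\ell$. It is separated, by \eqref{identities} and $\widehat d\geq d$. An exterior limit space is either at infinity or covered by Lemma \ref{tree}, and in both cases it is inactive. Corollary \ref{finite} completes the proof.
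\end{proof}

\begin{remark}
Corollary \ref{finite} also applies to conical singularities of infinite energy. Let a limit space with $F=0$ be a Ricci-flat cone over a closed link, with radial coordinate $\rho$. Then $r$ is comparable to $\rho$. The substitution $w=\rho^{\frac n2-1}v$, $t=\log\rho$ turns $-\rho^2L$ into $-\partial_t^2+T$, where $T$ is a self-adjoint elliptic operator on the link. If $T>0$, the cone is inactive, because the squared $L^2$-norm $y(t)$ of a solution satisfies $y''\geq cy$ with $c>0$. So a finite family whose exterior limit spaces are all such cones gives a finite upper bound.
\end{remark}

\section{Lower Semi-Continuity and the Entropy Index}\label{lower_section}

\subsection{Proof of the Lower Semi-Continuity Estimates}

As in \cite[Section 5]{Y}, these only require transplanting test tensors.

\begin{proof}[Proof of \eqref{lower_gen}, Theorem \ref{orbifold}(a) and the lower estimate in (c)]
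Let $X$ be the disjoint union of any separated family $\{X^k\}$, and let $j\leq\sum_k\Ind(X^k)$ be a positive integer. Then $\lambda_j(X)<0$. By Lemma \ref{easy}, $\lambda_j(M_i)<0$ for large $i$, so $\Ind(M_i)\geq j$. This proves \eqref{lower_gen} for every separated family. For Theorem \ref{orbifold}, apply it to the family in Lemma \ref{tree}, adding the $Y^\ell$ for part (c).
\end{proof}

\begin{remark}
We count the eigentensor $\Ric$, which satisfies $L_f\Ric=\Ric$, whereas \cite{Y} discards it. Theorem \ref{orbifold}(b) and the accompanying lower estimate hold in either convention. If $\Ric\not\equiv0$ on $M_\infty$, one subtracts $1$ from both sides. If $M_\infty$ is Ricci-flat, discarding $\Ric$ only weakens the upper estimate. For the lower estimate, $M_\infty$ is then a flat cone of index zero. The tensors transplanted from the bubbles have unweighted Rayleigh quotients $\cB[v]/\int|v|^2dV$ tending to $-\infty$. They therefore account for eigenvalues of $-L_{f_i}$ below $-1$, and $\Ric$ is not among these.
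\end{remark}

\subsection{The Second Variation of the Entropy}

We remove the directions coming from diffeomorphisms with a penalty term which scales in the same way as $\cB$.

\begin{proof}[Proof of Theorem \ref{nu}]
For $K\geq0$ and $u=e^{f/2}v$, define
\[
\cB^K[v]:=\cB[v]+K\int|\dv_fu|^2e^{-f}dV=\cB[v]+K\int\big|\dv v-\tfrac12v(\nabla f,\cdot)\big|^2dV,
\]
and let $\lambda_j^K$ be the corresponding min-max values. The estimate \eqref{transplant} holds for $\cB^K$. The error term in \eqref{ims} is multiplied by at most $1+K$. The estimate \eqref{exterior} holds because $\cB^K\geq\cB$. So the proofs of Lemma \ref{easy} and Proposition \ref{key} apply to $\lambda_j^K$.

Let $X$ be the union of $M_\infty$ and the finitely many bubbles. There are no limit spaces at infinity, so all exterior limit spaces are flat and inactive. With $c>0$ from Corollary \ref{finite}, we obtain
\begin{equation}\label{penalized}
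\min\{\lambda_j^K(X),c\}\leq\liminf_{i\to\infty}\lambda_j^K(M_i)\leq\limsup_{i\to\infty}\lambda_j^K(M_i)\leq\lambda_j^K(X).
\end{equation}
Write $I^K=\#\{j:\lambda_j^K<0\}$ and $N^K=\#\{j:\lambda_j^K\leq0\}$. These counts are additive over components, and they are finite on $X$ by Corollary \ref{finite}. By \eqref{penalized}, $I^K(X)\leq I^K(M_i)$ and $N^K(M_i)\leq N^K(X)$ for large $i$. It remains to evaluate the counts.

On a bubble $V$, we have $N^K(V)\leq(\Ind+\Null)(V)$, because $\cB^K\geq\cB$. The operator $-L$ on $L^2(V)$ has exactly $\Ind(V)$ negative eigenvalues. If $Lv=\beta v$ with $\beta>0$ and $v\in L^2$, then $v\in W^{1,2}\subset H(V)$ and $\Delta\dv v=\beta\dv v$. Hence $\dv v=0$. It follows that $I^K(V)\geq\Ind(V)$.

Now let $S$ be $M_\infty$ or one of the $M_i$, which are closed for large $i$. Let $\dv_f^\dagger$ be the adjoint of $\dv_f$ with respect to $e^{-f}dV$. We use the following identities from \cite[Section 2]{CZ}, for $1$-forms $\omega$ and functions $\phi$:
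\begin{gather*}
L_f\dv_f^\dagger\omega=\dv_f^\dagger(\Delta_f+\tfrac12)\omega,\qquad-2\dv_f\dv_f^\dagger\omega=(\Delta_f+\tfrac12)\omega+d\dv_f\omega,\\
\Delta_fd\phi=d(\Delta_f+\tfrac12)\phi.
\end{gather*}
They are local, so they also hold on orbifolds. They show that $A^K:=-L_f+K\dv_f^\dagger\dv_f$ preserves the orthogonal decomposition of the symmetric $2$-tensors into $\ker\dv_f$, the Hessians, and the tensors $\dv_f^\dagger\omega$ with $\dv_f\omega=0$.

On the third summand $-L_f=2\dv_f^\dagger\dv_f$, so $A^K$ is positive there. If $-\Delta_f\phi=\beta\phi$ with $\phi$ non-constant, then
\[
A^K\nabla^2\phi=\big(\beta-1+K(\beta-\tfrac12)\big)\nabla^2\phi,\qquad\int|\nabla^2\phi|^2e^{-f}dV=(\beta-\tfrac12)\int|\nabla\phi|^2e^{-f}dV.
\]
The second formula gives $\beta>\frac12$ on the compact orbifold $M_\infty$. The diameters of the $M_i$ are bounded by some $d_0$. By Andrews--Ni \cite{AN}, on $M_i$ the number $\beta$ is at least the first non-zero Neumann eigenvalue of $-\partial_s^2+\frac s2\partial_s$ on $[-\frac{d_0}2,\frac{d_0}2]$. This eigenvalue exceeds $\frac12$, as one sees by differentiating the eigenvalue equation. Thus $\beta\geq\frac12+\delta$ on all the spaces $S$, for a fixed $\delta>0$.

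Choose $K=1/\delta$. Then $A^K$ is positive on the Hessians as well. On $\ker\dv_f$ it equals $-L_f$. This summand contains the eigentensor $\Ric$, with eigenvalue $-1$, and $\Ric\not\equiv0$ because $f$ has a maximum. Therefore
\[
I^K(S)=\Ind_\nu(S)+1,\qquad N^K(S)=(\Ind_\nu+\Null_\nu)(S)+1.
\]
Subtracting $1$ from both sides of the two inequalities proves the theorem.
\end{proof}

\subsection{An Example without Energy Bounds}

\begin{proposition}\label{example}
For each $n\geq5$ there are an integer $N$ and a sequence of $n$-dimensional shrinkers, with $R\equiv2$ and entropy independent of $i$, such that $(\Ind+\Null)(M_i)>N$ for all $i$, while
\[
\sum_k(\Ind+\Null)(X^k)\leq N
\]
for every separated family of limit spaces of every subsequence.
\end{proposition}

\begin{proof}
Let $Z_\infty=(S^2\times S^2)/\mathbb Z_2$, with the product metric satisfying $\Ric=\frac g2$, where the generator rotates both factors by $\pi$. This is the quartic del Pezzo surface with four nodes. By Mabuchi--Mukai and Odaka--Spotti--Sun (see \cite{OSS}), it is an orbifold limit of smooth K\"ahler--Einstein quartic del Pezzo surfaces $Z_i$ with $\Ric=\frac g2$. These have $h^{1,1}=6$, and they all have the same volume.

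Put $\ell=n-4$ and $M_i=Z_i\times\R^\ell$, with $f_i=2+\frac14|x|^2$. Let $m=\frac12(\ell+1)(\ell+2)\geq3$ be the number of Hermite polynomials on $\R^\ell$ of degree at most two. A Hermite polynomial of degree $p$ has eigenvalue $\frac p2$ for $-\Delta_f$. Let $e=\frac12\ell(\ell+1)$, and set $N=2m+4+e$.

We use Koiso's formulas on a K\"ahler--Einstein manifold with $\Ric=\frac\kappa2g$; see \cite[12.92--12.93]{B}. On $J$-invariant tensors, $-L$ corresponds to the Hodge Laplacian on $(1,1)$-forms minus $\kappa$. On $J$-anti-invariant tensors, it corresponds to a complex Laplacian and is non-negative on compactly supported tensors.

Each harmonic $(1,1)$-form on $Z_i$ thus gives an eigentensor of $-L$ with eigenvalue $-1$. Multiplying by Hermite polynomials gives $6m$ non-positive modes on $M_i$. The constant symmetric tensors on $\R^\ell$ give $e$ further null modes. Hence
\[
(\Ind+\Null)(M_i)\geq6m+e>N.
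\]

Limit spaces for which $r_i(x_i)$ stays away from zero are all equivalent to the regular part of $M_\infty=Z_\infty\times\R^\ell$. We compute on its cover $S^2\times S^2\times\R^\ell$. On functions times the metric of either sphere, $-L_f=-\Delta_f-1$. On trace-free tensors tangent to one sphere, $-L_f=-\Delta_f+1$. On all other components $-L_f=-\Delta_f$, and the kernel there consists of the $e$ constant tensors on $\R^\ell$. The $\mathbb Z_2$-invariant eigenfunctions of $-\Delta_f$ with eigenvalue at most $1$ are spanned by the $m$ Hermite polynomials and one first spherical harmonic on each sphere. By Lemma \ref{compare}(b), whose proof applies here because Hardy's inequality holds transversally to the singular set,
\[
(\Ind+\Null)(M_\infty)=2(m+2)+e=N.
\]

Every other limit space has $\kappa=0$ and is a product $Z\times\R^\ell$, where $Z$ is a Ricci-flat K\"ahler surface, possibly incomplete, and $f$ is affine on $\R^\ell$. The scale $r_i$ is comparable to the minimum of $\varrho_i$ and the regularity scale of $Z_i$. The rescaled $\varrho_i$ tend to a constant or to infinity, since $|\nabla\varrho|\leq\frac12\varrho^2$. So $r$ is comparable to a function on $Z$. By Koiso's formulas and $F\geq0$,
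\[
\cB[v]\geq\int|\nabla_{\R^\ell}v|^2dV\qquad\text{for all }v\in H(Z\times\R^\ell).
\]
The index is therefore zero. A Jacobi field with $\|v\|_2<\infty$ has $\cB[v]=0$, so it is invariant under translations of $\R^\ell$. Its norm can then be finite only if $v=0$. Thus these limit spaces contribute nothing to the sum.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AN} B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry--Emery manifolds}, Comm. Partial Differential Equations 37 (2012).
\bibitem{B} A.~Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{BY} R.~Buzano and L.~Yudowitz, \emph{Bubble-tree convergence and local diffeomorphism finiteness for gradient Ricci shrinkers}, arXiv:2206.06791.
\bibitem{CZ} H.-D.~Cao and M.~Zhu, \emph{Linear stability of compact shrinking Ricci solitons}, arXiv:2304.01453.
\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
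\bibitem{Ch} B.-L.~Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).
\bibitem{DGR} F.~Da Lio, M.~Gianocca and T.~Rivi\`ere, \emph{Morse index stability for critical points to conformally invariant Lagrangians}, arXiv:2212.03124.
\bibitem{DK} A.~Deruelle and K.~Kr\"oncke, \emph{Stability of ALE Ricci-flat manifolds under Ricci flow}, J. Geom. Anal. 31 (2021).
\bibitem{EZ} C.~Esparza and J.~Zhang, \emph{A Matsushima theorem, uniqueness and K-polystability for K\"ahler--Ricci shrinkers}, arXiv:2610.03592.
\bibitem{Ha} R.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).
\bibitem{HM1} R.~Haslhofer and R.~M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011).
\bibitem{HM2} R.~Haslhofer and R.~M\"uller, \emph{A note on the compactness theorem for 4d Ricci shrinkers}, Proc. Amer. Math. Soc. 143 (2015).
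\bibitem{He} F.~He, \emph{Spectral bounds for $f$-Laplace-type operators with applications to Betti numbers on gradient Ricci shrinkers}, arXiv:2607.21959.
\bibitem{LS} Y.~Last and B.~Simon, \emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. 98 (2006).
\bibitem{LW} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers (II)}, arXiv:2301.08430.
\bibitem{LZ} Y.~Li and J.~Zhang, \emph{Scalar curvature bounds and tangent cones for K\"ahler--Ricci shrinkers}, arXiv:2610.05643.
\bibitem{LiS} M.~Lindner and M.~Seidel, \emph{An affirmative answer to a core issue on limit operators}, J. Funct. Anal. 267 (2014).
\bibitem{MW} O.~Munteanu and J.~Wang, \emph{Geometry of shrinking Ricci solitons}, Compos. Math. 151 (2015).
\bibitem{OSS} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. 102 (2016).
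\bibitem{Si} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues I}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983).
\bibitem{W} M.~Workman, \emph{Upper semicontinuity of index plus nullity for minimal and CMC hypersurfaces}, arXiv:2312.09227.
\bibitem{Y} L.~Yudowitz, \emph{Semi-continuity of the Morse index for Ricci shrinkers}, arXiv:2408.10751.
\end{thebibliography}

\end{document}
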